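# Universal logarithmic entanglement at every temperature in the antiferromagnetic long-range Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work since 2012 indicates that the transverse-field Ising chain with antiferromagnetic couplings $1/r^\alpha$, $\alpha<1$, violates the area law logarithmically away from criticality. We prove that the area law fails for the chain on a ring, and show that the failure is neither confined to the paramagnetic phase nor to zero temperature. For every $0<\alpha<1$, every temperature, and every field at which the free energy is differentiable, the long-wavelength spin fluctuations converge to a pure, scale-invariant Gaussian state. As a consequence, the distillable entanglement of a block of $n$ spins is at least $(2\kappa(\alpha)-o(1))\ln n$, and arbitrarily distant regions remain entangled. The coefficient $\kappa(\alpha)$ is explicit and depends on neither field nor temperature. The proof is non-perturbative and combines an infrared bound with two exact sum rules. A matching upper bound is not obtained.

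## I. Introduction

Universality allows the large-scale behaviour of a many-body system to be predicted without solving its microscopic Hamiltonian. For quantum chains with local couplings, entanglement offers one of the clearest examples. The entropy of a block saturates in a gapped ground state (Hastings, 2007), while at a conformal critical point each of its endpoints contributes $(c/6)\ln n$.

Power-law couplings modify this picture, and they are now routinely engineered with trapped ions (Britton *et al.*, 2012). Among the features of the strong long-range regime collected in the review by Defenu *et al.* (2021) is a term $(c_{\rm eff}/6)\ln n$ which survives away from criticality. It can be computed for quadratic Kitaev chains. For the Ising chain, the evidence has remained numerical.

The aim of the present work is to establish this effect in the interacting spin model and to identify its universal content. The paper is organised as follows. The rest of Sec. I defines the model, recalls earlier work and states the results. Sec. II derives equilibrium bounds, Sec. III obtains the long-wavelength limit, and Sec. IV turns this limit into a bound on entanglement. Sec. V contains our concluding remarks.

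### A. The antiferromagnetic long-range Ising chain

We place $L$ spins on a ring, with $L$ even, and denote their Pauli matrices by $X_j,Y_j,Z_j$. The Hamiltonian reads

$$
H=\frac12\sum_{i,j}J_L(i-j)X_iX_j-h\sum_jZ_j,\qquad
J_L(r)=\Big|\frac L\pi\sin\frac{\pi r}{L}\Big|^{-\alpha},\quad J_L(0)=0 .
\tag{1}
$$

The couplings decay with the Euclidean distance between the sites. Throughout,

$$
0<\alpha<1,\qquad h>0,\qquad 0\le T<\infty,\qquad a\equiv\frac{1-\alpha}{2}.
$$

We write $\langle\cdot\rangle$ for the average in the Gibbs state $\rho_L$ at temperature $T=1/\beta$. At $T=0$ this is the ground state, which is unique by the Perron–Frobenius theorem in the $X$ basis.

No Kac rescaling is applied. Since the couplings are antiferromagnetic, the free energy per site nevertheless converges to a finite concave function $\mathcal F(h)$ (Lemma 4). We call $h$ **regular** if $\mathcal F$ is differentiable at $h$, that is, if the transverse magnetisation $m=-\mathcal F'(h)$ does not jump there. By concavity, at each temperature all but countably many fields are regular.

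### B. Reminders on entanglement in long-range systems

#### 1. Ground states

Koffel, Lewenstein and Tagliacozzo (2012) observed a logarithmic growth of the entropy in the gapped paramagnetic phase of the open chain for $\alpha\le1$. Further numerical support was given by Vodola *et al.* (2016) and by Kaicher, Vodola and Jäger (2023). The first two studies reported no violation in the Néel phase.

Analytic values of $c_{\rm eff}$ are available for quadratic fermions (Ares *et al.*, 2018). Harmonic chains with fractional dispersion were studied by Nezhadhaghighi and Rajabpour (2012), who fitted their entanglement spectrum with a form close to the one underlying Eq. (3) below. We claim no priority for that Gaussian problem.

On the rigorous side, Kuwahara and Saito (2020) proved the area law for gapped chains with $\alpha>2$. Kim and Kuwahara (2026) treated gapped Kac-normalised systems, and constructed a spin family whose entropy grows at least logarithmically. Their lower bound adds up the entanglement of many blocks of squeezed modes, an idea that Sec. IV shares. Their results do not cover the unscaled model (1), or positive temperatures.

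#### 2. Thermal states

With finite-range couplings, the entanglement of a chain is bounded at every $T>0$ (Bakshi, Choi and Pilatowsky-Cameo, 2026), and sufficiently distant regions are separable (Scalet, 2026). For summable power laws, $\alpha>1$, the Gibbs state is fully separable above a finite temperature (Putterman, Zlokapa and Cotler, 2026). In the opposite limit, the fully connected Heisenberg antiferromagnet stays entangled up to a temperature that grows with its size (Tóth *et al.*, 2009). We are not aware of a bound on the growth of entanglement for Eq. (1), at any temperature.

### C. Main results

To treat pure and mixed states together we use the coherent information. For disjoint sets of spins $A,B$, let

$$
\mathcal E(A:B)=\sup\,[S(B')-S(A'B')].
\tag{2}
$$

The supremum runs over local channels $A\to A'$ and $B\to B'$ with finite-dimensional outputs, and $S$ is the von Neumann entropy in natural units. By the hashing inequality (Devetak and Winter, 2005), $\mathcal E$ is a lower bound on the distillable entanglement. It therefore also bounds the entanglement of formation and the logarithmic negativity from below. If $AB$ is in a pure state, $\mathcal E(A:B)=S(A)$.

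Define

$$
\kappa(\alpha)=\frac1\pi\int_0^\infty S_{\rm osc}(\nu(s))\,ds,\qquad
\nu(s)=\frac{\cosh\pi s}{2\sqrt{\cosh^2\pi s-\sin^2(\pi a/2)}},
\tag{3}
$$

where $S_{\rm osc}(\nu)=(\nu+\frac12)\ln(\nu+\frac12)-(\nu-\frac12)\ln(\nu-\frac12)$. We show in Sec. IV.B that $\kappa(\alpha)\ge(1-\alpha)^2/32$.

**Theorem 1.** *Let $0<\alpha<1$ and $0\le T<\infty$, let $h>0$ be regular, and let $\varepsilon>0$.*

*(i) There is a constant $C$ such that, for all even $L$ and all blocks $A=\{1,\dots,n\}$ with $n\le L/2$,*

$$
\mathcal E(A:A^c)\ge(2\kappa(\alpha)-\varepsilon)\ln n-C .
\tag{4}
$$

*(ii) For every sufficiently large $R$ there are $\ell_0,\delta>0$ such that, for $\ell_0\le\ell\le\delta L$, the interval $A_\ell=\{j:\ell<j<R\ell\}$ and its mirror image satisfy*

$$
\mathcal E(A_\ell:-A_\ell)\ge(\kappa(\alpha)-\varepsilon)\ln R .
\tag{5}
$$

At $T=0$, Eq. (4) bounds the entanglement entropy and gives $c_{\rm eff}\ge6\kappa(\alpha)$. The two regions in Eq. (5) are a distance $2\ell$ apart, yet the bound does not decay with $\ell$.

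Theorem 1 follows from an exact description of the long wavelengths. For a real function $u$ on the ring, write $X(u)=\sum_ju_jX_j$, and likewise for $Y$ and $Z$. For $f$ in the real Schwartz space $\mathcal S$, set

$$
f_\ell(j)=\sum_{p\in\mathbb Z}f\Big(\frac{j+pL}{\ell}\Big),\qquad
[f]_s^2=\int|k|^s|\hat f(k)|^2\frac{dk}{2\pi},
$$

where $\hat f(k)=\int f(x)e^{-ikx}dx$. With $K=2\Gamma(1-\alpha)\sin(\pi\alpha/2)$ and $\zeta=\sqrt{h/(mK)}$, the rescaled fields are

$$
Q(f)=\frac{X(f_\ell)}{\sqrt{2m\zeta\,\ell^{1-a}}},\qquad
P(g)=\sqrt{\frac{\zeta}{2m\,\ell^{1+a}}}\;Y(g_\ell).
\tag{6}
$$

Lemma 3 shows that $m>0$. The **scaling limit** means $\ell\to\infty$ and $L/\ell\to\infty$, at arbitrary relative rates.

**Theorem 2.** *Under the same assumptions, let $F_p=Q(f_p)+P(g_p)$ with $f_p,g_p\in\mathcal S$. Put $f=\sum_pf_p$, $g=\sum_pg_p$ and $\sigma_{pq}=\int(f_pg_q-g_pf_q)$. In the scaling limit,*

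$$
\langle e^{iF_1}\cdots e^{iF_N}\rangle\to
\exp\Big(-\frac i2\sum_{p<q}\sigma_{pq}-\frac14[f]_a^2-\frac14[g]_{-a}^2\Big).
\tag{7}
$$

*Moreover, $\langle Q(f)^2\rangle\to\frac12[f]_a^2$ and $\langle P(g)^2\rangle\to\frac12[g]_{-a}^2$.*

The right-hand side of Eq. (7) describes a pure squeezed vacuum. Field and temperature enter only through the normalisation (6).

The mechanism can be understood as follows, although the proof does not use this picture. The interaction produces a plasmon-like mode with frequency $\omega_k\simeq2\sqrt{hmK}\,|k|^{-a}$. At long wavelengths this frequency exceeds both the temperature and all local energy scales, so the mode is frozen in its ground state.

## II. Equilibrium bounds

Below, $c$ and $C$ denote positive constants independent of $L$ and $\ell$. Momenta take the values $k=2\pi p/L\in(-\pi,\pi]$. We write $\|O\|_\rho=\langle O^\dagger O\rangle^{1/2}$ and $m_L=\langle Z_0\rangle$. The state $\rho_L$ is invariant under translations, reflections and the spin flip $\prod_jZ_j$, and it is real in the $Z$ basis.

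### A. Momentum-space couplings

Let $\hat J_L(k)=\sum_rJ_L(r)e^{-ikr}$. For the infinite chain, let $\hat J(k)=2\sum_{r\ge1}r^{-\alpha}\cos kr$, with $\hat J(0)=+\infty$.

**Lemma 1.** *Uniformly in $k$ and $L$,*

$$
c\,(|k|+1/L)^{-2a}-C\le\hat J_L(k)\le C\,(|k|+1/L)^{-2a}.
\tag{8}
$$

*If $k\to0$ and $|k|L\to\infty$, then $|k|^{2a}\hat J_L(k)\to K$. If $k_L\to k\ne0$, then $\hat J_L(k_L)\to\hat J(k)$.*

*Proof.* Consider the step function equal to $J_L(r)$ on $|x-r|<1/2$. Its Fourier coefficient on the ring is $\hat J_L(k)\sin(k/2)/(k/2)$. Its $L^1$ distance from the function $J_L(x)$ of a real variable is bounded. Indeed, $J_L(x)$ has integrable singularities at $0$ and $L$, and bounded variation on $[1/2,L-1/2]$.

The Fourier coefficient of $J_L(x)$ is a Beta integral. Evaluating it gives

$$
\hat J_L(k)=K\Big(\frac{2\pi}{L}\Big)^{-2a}\frac{\Gamma(|p|+\alpha/2)}{\Gamma(|p|+1-\alpha/2)}+O(1).
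$$

The ratio of Gamma functions is positive and asymptotic to $|p|^{-2a}$, which proves the first two claims.

For the last claim, note that $J_L(r)$ decreases on $1\le r\le L/2$ and tends to $r^{-\alpha}$. Abel summation bounds the contribution of distances beyond $r_0$ by $Cr_0^{-\alpha}/|k|$. ∎

### B. The infrared bound

For a self-adjoint operator $O$ and $T>0$, define the susceptibility and the double commutator

$$
\chi(O)=\int_0^\beta\langle e^{\tau H}Oe^{-\tau H}O\rangle\,d\tau,\qquad
D(O)=\langle[O,[H,O]]\rangle .
$$

Let $\tilde J$ be the convolution with symbol $\tilde J_L(k)=\hat J_L(k)-\hat J_L(\pi)$. The next lemma applies the Gaussian domination argument of Dyson, Lieb and Simon (1978) and Fröhlich *et al.* (1978). We use it near $k=0$, rather than at the ordering wave vector.

**Lemma 2.** *For every real $v$, $\chi(X(\tilde Jv))\le(v,\tilde Jv)$.*

*Proof.* Set

$$
H(v)=\frac12\sum_{i,j}\tilde J_{ij}(X_i-v_i)(X_j-v_j)-h\sum_jZ_j,\qquad
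\mathcal Z(v)=\mathrm{Tr}\,e^{-\beta H(v)}.
$$

Since $X_j^2=1$, $H(0)$ differs from $H$ by a constant.

Split the ring into $\{1,\dots,L/2\}$ and its image under $j\mapsto1-j$. The matrix $J_L(i+j-1)$ coupling the two halves is positive semidefinite. To see this, put $x=\pi(i-\frac12)/L$ and $y=\pi(j-\frac12)/L$, and use

$$
\sin^{-\alpha}(x+y)=\frac{(\cos x\cos y)^{-\alpha}}{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t\tan x}e^{-t\tan y}\,dt .
$$

Conjugate by $\prod Z_j$ on the second half, and let $w_j=-v_{1-j}$. Then $-\beta H(v)$ takes the form

$$
M(v)\otimes1+1\otimes M(w)+\sum_pM_p(v)\otimes M_p(w),
$$

with real symmetric matrices $M$ and $M_p$.

Expand the Trotter approximation of $\mathcal Z(v)$ in the cross terms. Every term is a product of two real traces, one depending on $v$ and the other on $w$. The Cauchy–Schwarz inequality therefore gives

$$
\mathcal Z(v)^2\le\mathcal Z(v^+)\,\mathcal Z(v^-).
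$$

Here $v^\pm$ agree with $v$ on one half and are odd under the reflection. The same holds for a reflection through any bond.

Among the maximisers of $\mathcal Z$ on $[-1,1]^L$, choose one with the fewest bonds on which $v_j+v_{j+1}\ne0$. If such a bond existed, reflecting through it would produce two maximisers, one of which has fewer such bonds. Hence $v_j\propto(-1)^j$, so that $\tilde Jv=0$ and the maximum equals $\mathcal Z(0)$.

Finally, expand $\mathcal Z(tv)\le\mathcal Z(0)$ to second order in $t$ and use $\langle X_j\rangle=0$. ∎

### C. Sum rules

Let $E_i$ be the energies, $p_i$ their Gibbs weights, and $\omega_{ij}=E_j-E_i$. Introduce the positive weights $w_{ij}=|O_{ij}|^2(p_i-p_j)/\omega_{ij}$, extended by continuity to $\omega_{ij}=0$. Then

$$
\chi(O)=\sum w_{ij},\qquad D(O)=\sum w_{ij}\omega_{ij}^2,\qquad
\langle O^2\rangle=\sum w_{ij}\frac{\omega_{ij}}2\coth\frac{\beta\omega_{ij}}2 .
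$$

Using $x\coth x\le1+|x|$ and the Cauchy–Schwarz inequality, we obtain a standard weak form of the Falk–Bruch bound,

$$
\langle O^2\rangle\le T\chi(O)+\tfrac12\sqrt{\chi(O)D(O)} .
\tag{9}
$$

The same sums show that $\chi(i[H,O])=D(O)$.

With $\phi_j=\sum_iJ_L(j-i)X_i$, the equations of motion are

$$
[H,X_j]=-2ihY_j,\qquad [H,Y_j]=2i\phi_jZ_j+2ihX_j .
$$

Write $\|u\|^2=\sum_ju_j^2$. The first equation gives

$$
D(X(u))=4hm_L\|u\|^2,\qquad \chi(Y(u))=\frac{m_L}{h}\|u\|^2 .
\tag{10}
$$

In particular $m_L\ge0$. The second equation gives the third-moment sum rule

$$
D(Y(u))=4\sum_{i,j}u_iu_jJ_L(i-j)\langle Z_iZ_j\rangle+4\big(hm_L-\langle\phi_0X_0\rangle\big)\|u\|^2 .
\tag{11}
$$

By translation invariance and Eq. (8), $\langle\phi_0X_0\rangle\ge\min_k\hat J_L(k)\ge-C$. The last term of Eq. (11) is thus at most $C\|u\|^2$.

Let $S_X(k)=\sum_re^{-ikr}\langle X_0X_r\rangle$ be the structure factor.

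**Lemma 3.** *For every $h>0$ and $T\ge0$,*

$$
S_X(k)\le\frac{T}{\tilde J_L(k)}+\sqrt{\frac{hm_L}{\tilde J_L(k)}}\qquad\text{whenever }\tilde J_L(k)>0,
\tag{12}
$$

$$
\langle Y(u)^2\rangle\le\frac{Tm_L}{h}\|u\|^2+\frac{\|u\|}{2}\sqrt{\frac{m_L}{h}D(Y(u))}\,.
\tag{13}
$$

*Moreover, $m_L\ge c>0$ uniformly in $L$.*

*Proof.* For $T>0$, insert Lemma 2 and Eq. (10) into Eq. (9), taking $u_j=\cos kj$ for Eq. (12). The case $T=0$ follows by letting $T\to0$ at fixed $L$. If $u$ is the indicator of a single site, Eqs. (11) and (13) give $1\le Tm_L/h+C\sqrt{m_L}$, which is the last claim. ∎

One consequence holds at every field, regular or not. Equations (8) and (12) give $\langle(\sum_jX_j)^2\rangle\le CL^{1-a}$. Fully separable states obey $L\langle(\sum_jX_j)^2\rangle\ge\langle\sum_jZ_j\rangle^2$ (Sørensen *et al.*, 2001). Hence $\rho_L$ is entangled at every temperature once $L$ is large.

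### D. Self-averaging of the transverse magnetisation

To evaluate Eq. (11) we must replace $Z_j$ by its mean at large scales. This is the only step that uses regularity. Let $\bar Z_j=b^{-1}\sum_{r=0}^{b-1}Z_{j+r}$.

**Lemma 4.** *The free energy per site converges to a finite concave function $\mathcal F(h)$. If $h$ is regular, then along any sequence of sizes on which $\rho_L$ converges locally,*

$$
\lim_{b\to\infty}\lim_{L\to\infty}\|\bar Z_0-m\|_\rho=0 .
\tag{14}
$$

*In particular, $m_L\to m$.*

*Proof.* Let $\omega$ be a translation-invariant state of the infinite chain, with entropy density $\bar s(\omega)$. Define a probability measure $\mu_\omega$ by $\omega(X_0X_r)=\int e^{ikr}d\mu_\omega(k)$, and set

$$
\Phi_h(\omega)=\frac12\int\hat J\,d\mu_\omega-h\,\omega(Z_0)-T\bar s(\omega),\qquad
\mathcal F(h)=\inf_\omega\Phi_h(\omega).
$$

Lemma 1 gives $\hat J(k)\ge c|k|^{-2a}-C$, and the tracial state has finite $\Phi_h$. Hence $\mathcal F$ is finite. It is concave, being an infimum of affine functions.

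*Upper bound.* Let $\Phi_h(\omega)<\infty$. Restrict $\omega$ to $b$ sites and average it with its spin-flipped image. Tile the ring with independent copies of this state, leaving any remaining spins maximally mixed.

Different tiles have zero mean interaction, and each has entropy at least $b\bar s(\omega)$. As $L\to\infty$, the interaction energy per site tends to $\frac12\int\hat J^{(b)}d\mu_\omega$, where

$$
\hat J^{(b)}(k)=2\sum_{r=1}^{b}(1-r/b)\,r^{-\alpha}\cos kr .
$$

Abel summation gives $|\hat J^{(b)}(k)|\le C|k|^{-2a}$, which is $\mu_\omega$-integrable. Also $\hat J^{(b)}\to\hat J$ for $k\ne0$. By dominated convergence and the Gibbs variational principle, the upper limit of the free energy per site is at most $\Phi_h(\omega)$.

*Lower bound.* Suppose $\rho_L\to\omega$ locally. The measures $L^{-1}\sum_kS_X(k)\delta_k$ then converge weakly to $\mu_\omega$. By Lemma 1, any continuous function lying strictly below $\hat J$ eventually lies below $\hat J_L$. The lower limit of the interaction energy per site is therefore at least $\frac12\int\hat J\,d\mu_\omega$. Subadditivity of entropy gives $\limsup S(\rho_L)/L\le\bar s(\omega)$.

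Together, the two bounds show that the free energy converges to $\mathcal F(h)$ and that $\omega$ minimises $\Phi_h$.

*Self-averaging.* Decompose $\omega$ into ergodic states $\omega'$. Each term of $\Phi_h(\omega)$ is the average of its values on the components. For the interaction this follows from Tonelli's theorem, and for the entropy density it is standard (Bratteli and Robinson, 1997).

Almost every $\omega'$ is thus a minimiser, and so

$$
\mathcal F(h')\le\mathcal F(h)-(h'-h)\,\omega'(Z_0)\qquad\text{for all }h'.
$$

Differentiability forces $\omega'(Z_0)=m$. Ergodicity gives $\omega'((\bar Z_0-m)^2)\to0$ as $b\to\infty$, and averaging over $\omega'$ proves Eq. (14). ∎

## III. Long-wavelength behaviour

From now on $h$ is regular and limits refer to the scaling limit. Every sequence has a subsequence on which $\rho_L$ converges locally, so we may assume Eq. (14).

For $f\in\mathcal S$, the function $f_\ell$ is bounded, has bounded total variation, and satisfies $\sum_j|f_\ell(j)|\le C\ell$. By Poisson summation its lattice Fourier transform is $\ell\hat f(\ell k)$, up to an error smaller than any inverse power of $\ell$.

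Let $\mathcal S_0\subset\mathcal S$ consist of the functions whose Fourier transform has compact support away from $0$. For these, the error vanishes at large $\ell$.

### A. Variances

**Lemma 5.** *With $C$ independent of $g$, one has*

$$
\begin{aligned}
\limsup\langle Q(f)^2\rangle&\le\tfrac12[f]_a^2 &&(f\in\mathcal S),\\
\limsup\langle P(g)^2\rangle&\le\tfrac12[g]_{-a}^2 &&(g\in\mathcal S_0),\\
\limsup\langle P(g)^2\rangle&\le C\|g\|_{L^2}\big(\|g\|_{L^1}+\|g\|_{L^2}\big) &&(g\in\mathcal S).
\end{aligned}
$$

*Proof. First bound.* We have $\langle X(f_\ell)^2\rangle=L^{-1}\sum_k|\hat f_\ell(k)|^2S_X(k)$. Since $L^{-1}\sum_kS_X(k)=1$, momenta outside a fixed small neighbourhood of $0$ contribute less than any inverse power of $\ell$.

Inside that neighbourhood put $y=\ell k$. Lemma 1 and Eq. (12) give $\ell^aS_X(k)\le C(1+|y|)^a$. At fixed $y\ne0$ they give

$$
\limsup\ell^aS_X(k)\le\sqrt{hm/K}\,|y|^a=m\zeta|y|^a,
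$$

the thermal term being $O(\ell^{-a})$. The sum is a Riemann sum with mesh $2\pi\ell/L\to0$. Dominated convergence and Eq. (6) give the claim.

*Third bound.* Separating distances below and above $\ell$, we find

$$
\sum_{i,j}|g_\ell(i)g_\ell(j)|J_L(i-j)\le C\ell^{1-\alpha}\|g_\ell\|^2+C\ell^{-\alpha}\Big(\sum_j|g_\ell(j)|\Big)^2 .
\tag{15}
$$

Insert this into Eqs. (11) and (13).

*Second bound.* We first show that, for $g\in\mathcal S_0$,

$$
\limsup\,\ell^{-1-2a}D(Y(g_\ell))\le4m^2K\,[g]_{-2a}^2 .
\tag{16}
$$

Put $M_{ij}=g_\ell(i)g_\ell(j)J_L(i-j)$. By Eq. (15), $\sum|M_{ij}|\le C\ell^{1+2a}$. Both $g_\ell$ and $J_L$ have bounded total variation, so

$$
\sum_{i,j}|M_{i+1,j}-M_{ij}|\le C\ell,
$$

and likewise in the second index.

Replacing $Z_iZ_j$ by $\bar Z_i\bar Z_j$ in Eq. (11) therefore costs at most $Cb\ell$. Replacing $\langle\bar Z_i\bar Z_j\rangle$ by $m^2$ then costs at most $C\ell^{1+2a}\|\bar Z_0-m\|_\rho$. By Eq. (14), both errors are negligible if the scaling limit is taken first and $b\to\infty$ afterwards. Finally, Lemma 1 gives

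$$
\ell^{-1-2a}\sum_{i,j}M_{ij}=\frac{\ell^{-1-2a}}{L}\sum_k\hat J_L(k)|\hat g_\ell(k)|^2\to K[g]_{-2a}^2,
$$

which proves Eq. (16).

The quadratic forms $\langle Y(u)^2\rangle$ and $D(Y(u))$ are diagonal in momentum. Call their symbols $S_Y(k)$ and $D_Y(k)$. Equation (13) gives

$$
S_Y(k)\le\frac{Tm_L}{h}+\frac12\sqrt{\frac{m_LD_Y(k)}{h}}\,.
$$

Let $g^\sharp\in\mathcal S_0$ have Fourier transform $|k|^{a/2}\hat g(k)$. The Cauchy–Schwarz inequality in $k$ yields

$$
\langle Y(g_\ell)^2\rangle\le C\ell+\frac12\sqrt{\frac{m_L}{h}}\,
\Big(\frac1L\sum_k|\ell k|^{-a}|\hat g_\ell(k)|^2\Big)^{1/2}D(Y(g^\sharp_\ell))^{1/2}.
$$

The bracket equals $\ell([g]_{-a}^2+o(1))$, and $[g^\sharp]_{-2a}=[g]_{-a}$. By Eq. (16),

$$
\limsup\,\ell^{-1-a}\langle Y(g_\ell)^2\rangle\le m\sqrt{mK/h}\,[g]_{-a}^2=\frac m\zeta[g]_{-a}^2 .
$$

Equation (6) completes the proof. ∎

### B. Canonical commutation relations

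The emergence of bosonic operators from spin fluctuations is the subject of the quantum central limit theorems of Goderis, Verbeure and Vets (1990) and Michoel and Verbeure (2001). We follow their algebraic step. Their clustering assumptions will be replaced by the fact that Lemma 5 saturates the uncertainty relation.

Let $F=Q(f)+P(g)$ and $G=Q(f')+P(g')$. Then

$$
[F,G]=i\Sigma,\qquad \Sigma=\frac{1}{m\ell}Z(f_\ell g'_\ell-g_\ell f'_\ell).
$$

The operator $\Sigma$ is uniformly bounded and has two further properties.

* Replacing $Z_j$ by $\bar Z_j$ changes $\Sigma$ by $O(b/\ell)$ in norm. Hence Eq. (14) gives $\|\Sigma-\sigma\|_\rho\to0$, where $\sigma=\int(fg'-gf')$.
* Every field in Eq. (6) has single-site coefficients $O(\ell^{(a-1)/2})$. Its commutator with $\Sigma$ is therefore $O(\ell^{(a-1)/2})$ in norm, and tends to zero.

By the second property, uniformly for $0\le t\le1$ and in operator norm,

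$$
e^{itF}Ge^{-itF}=G-t\Sigma+o(1).
\tag{17}
$$

The unitary $U(t)=e^{-it(F+G)}e^{itF}e^{itG}$ then obeys $U'=-itU\Sigma+o(1)$. Integration gives, again in norm,

$$
e^{iF}e^{iG}=e^{i(F+G)}e^{-i\Sigma/2}+o(1).
\tag{18}
$$

Inside an expectation value, each factor $e^{-i\Sigma/2}$ can be moved to the right and replaced by $e^{-i\sigma/2}$. It thus suffices to prove Eq. (7) for a single exponential.

### C. The Gaussian limit

*Proof of Theorem 2.* Take first $f,g\in\mathcal S_0$, and write $\mathcal N=[f]_a^2+[g]_{-a}^2$. Choose the partner $G$ by

$$
\widehat{f'}=-|k|^{-a}\hat g,\qquad \widehat{g'}=|k|^a\hat f,
$$

so that $\sigma=\mathcal N$.

Since $\rho_L$ is real and $QP+PQ$ is purely imaginary, $\langle F^2\rangle=\langle Q(f)^2\rangle+\langle P(g)^2\rangle$. The same holds for $G$. Lemma 5 bounds the upper limits of both $\langle F^2\rangle$ and $\langle G^2\rangle$ by $\mathcal N/2$. Consequently,

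$$
0\le\|F+iG\|_\rho^2=\langle F^2\rangle+\langle G^2\rangle-\langle\Sigma\rangle\to0,
\tag{19}
$$

and $\langle F^2\rangle\to\mathcal N/2$. In other words, $F+iG$ asymptotically annihilates the state.

Let $\varphi(t)=\langle e^{itF}\rangle$. By Eq. (19), both $\langle e^{itF}(F+iG)\rangle$ and $\langle(F-iG)e^{itF}\rangle$ tend to zero uniformly in $t$. Adding them and using Eq. (17), we obtain

$$
2\langle Fe^{itF}\rangle=-i\langle[e^{itF},G]\rangle+o(1)=it\mathcal N\varphi(t)+o(1).
$$

Hence $\varphi'=-\frac12t\mathcal N\varphi+o(1)$, and $\varphi(1)\to e^{-\mathcal N/4}$.

For general $f,g\in\mathcal S$, multiply their Fourier transforms by $\psi(\epsilon k)-\psi(k/\epsilon)$. Here $\psi$ is smooth, even, compactly supported and equal to $1$ near $0$. This defines $f^\epsilon,g^\epsilon\in\mathcal S_0$ and a field $F^\epsilon$.

As $\epsilon\to0$, the quantities $[f-f^\epsilon]_a$, $[g-g^\epsilon]_{-a}$ and $\|g-g^\epsilon\|_{L^2}$ vanish. The norm $\|g-g^\epsilon\|_{L^1}$ stays bounded by Young's inequality. The first and third bounds of Lemma 5 then give

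$$
\lim_{\epsilon\to0}\limsup\|F-F^\epsilon\|_\rho=0 .
$$

The second moments therefore converge as claimed. The constant $\sigma$ associated with $F^\epsilon$ and $F-F^\epsilon$ also vanishes as $\epsilon\to0$. By Eq. (18), the limit of $\langle e^{iF}\rangle$ extends from $\mathcal S_0$ to $\mathcal S$. ∎

## IV. Entanglement scaling

Strong subadditivity implies $S(A_1A_2|B_1B_2)\le S(A_1|B_1)+S(A_2|B_2)$. Hence, for pairwise disjoint $A_j\subset A$ and $B_j\subset B$,

$$
\mathcal E(A:B)\ge\sum_j\mathcal E(A_j:B_j).
\tag{20}
$$

We shall apply the first inequality to different modes, and Eq. (20) to different length scales.

### A. Extraction of the collective modes

Let $f_p^{\rm r},g_p^{\rm r}$, $p=1,\dots,N$, be smooth functions compactly supported in $(1,R)$, with $\int f_p^{\rm r}g_q^{\rm r}=\delta_{pq}$. Let $f_p^{\rm l},g_p^{\rm l}$ be their mirror images.

By Theorem 2, the associated fields converge to $2N$ canonical modes in a Gaussian state $\gamma$. Denote by $\gamma_p$ its marginal on the $p$-th right and left modes, and by $I(\gamma_p)$ the coherent information of that marginal.

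**Lemma 6.** *In the scaling limit, $\liminf\mathcal E(A_\ell:-A_\ell)\ge\sum_pI(\gamma_p)$.*

*Proof.* Collect the fields of one side into vectors $\mathbf Q$ and $\mathbf P$. The components of $\mathbf Q$ commute exactly. Let $\eta$ be a positive Gaussian such that $\eta^2$ is a probability density of variance $\theta$ in each coordinate. The map

$$
(V\Psi)(\mathbf q)=e^{i\mathbf q\cdot\mathbf P}\,\eta(\mathbf q-\mathbf Q)\,\Psi
$$

is an isometry from the spin space into its tensor product with $L^2(\mathbb R^N)$, because $\int\eta(\mathbf q-\mathbf Q)^2d\mathbf q=1$. Discarding the spins defines a local channel.

Apply this channel on both sides, and let the bold symbols now include all $2N$ modes. The output has the kernel

$$
\tau_\ell(\mathbf q,\mathbf q')=\big\langle\eta(\mathbf q'-\mathbf Q)\,e^{i(\mathbf q-\mathbf q')\cdot\mathbf P}\,\eta(\mathbf q-\mathbf Q)\big\rangle .
$$

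Write each factor $\eta$ as a Fourier integral. Theorem 2 and dominated convergence show that $\tau_\ell$ converges pointwise to the same expression evaluated for canonical operators in the state $\gamma$.

For canonical operators, $V$ sends a wave function $\Psi(\mathbf x)$ to $\eta(\mathbf x)\Psi(\mathbf x+\mathbf q)$. The limit is therefore

$$
\gamma^\theta(\mathbf q,\mathbf q')=\int\eta(\mathbf x)^2\,\gamma(\mathbf q+\mathbf x,\mathbf q'+\mathbf x)\,d\mathbf x .
$$

This is the Gaussian state $\gamma$ with every position variance increased by $\theta$.

The kernels $\tau_\ell$ are uniformly bounded, so their matrix elements between Hermite functions converge. Since the limit is a density operator, the convergence holds in trace norm.

Next apply to each mode the channel that keeps its lowest $d$ Fock levels and sends the rest to the vacuum. The outputs are now finite-dimensional, so their entropies converge. By subadditivity of the conditional entropy, $\liminf\mathcal E$ is at least the sum of the coherent informations of the truncated states $\gamma_p^\theta$.

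Truncation does not increase the mean occupation number, and the entropy is continuous on sets where this number is bounded (Wehrl, 1978). Letting $d\to\infty$ and then $\theta\to0$ proves the lemma. ∎

### B. The effective central charge

The limiting state is scale invariant, so it is natural to use logarithmic coordinates, as in Callan and Wilczek (1994). Let $W=\ln R$. For a real $u\in C_c^\infty(0,W)$ and $x>0$, define

$$
f^{\rm r}(x)=x^{(a-1)/2}u(\ln x),\qquad g^{\rm r}(x)=x^{-(a+1)/2}u(\ln x).
\tag{21}
$$

Orthonormal functions $u_p$ then give $\int f_p^{\rm r}g_q^{\rm r}=\delta_{pq}$. Let $f^\pm=(f^{\rm r}\pm f^{\rm l})/\sqrt2$, and define $g^\pm$ in the same way. The even and odd combinations are uncorrelated.

For $0<\mathrm{Re}\,z<1$, the relevant Fourier transforms are

$$
|x|^{z-1}\mapsto2\Gamma(z)\cos\frac{\pi z}{2}\,|k|^{-z},\qquad
\mathrm{sgn}(x)|x|^{z-1}\mapsto-2i\Gamma(z)\sin\frac{\pi z}{2}\,\mathrm{sgn}(k)|k|^{-z}.
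$$

Expand $u$ in plane waves $e^{ist}$, take $z=\frac{1+a}2+is$, and apply Plancherel's theorem in the variable $\ln|k|$. This gives

$$
[f^\pm]_a^2=\int\lambda_\pm(s)|\hat u(s)|^2\frac{ds}{2\pi},\qquad
\lambda_\pm(s)=\frac1\pi\Big|\Gamma\Big(\frac{1+a}2+is\Big)\Big|^2\Big(\cosh\pi s\mp\sin\frac{\pi a}2\Big).
\tag{22}
$$

The formula for $[g^\pm]_{-a}^2$ follows by replacing $a$ with $-a$. By the reflection formula,

$$
\Big|\Gamma\Big(\frac{1+a}2+is\Big)\Gamma\Big(\frac{1-a}2+is\Big)\Big|^2=\frac{\pi^2}{\cosh^2\pi s-\sin^2(\pi a/2)} .
$$

Its weight is therefore exactly $1/\lambda_\pm(s)$. The functions $\lambda_\pm$ are even, continuous, and comparable to $(1+|s|)^a$.

If $|\hat u|^2$ were concentrated at $\pm s$, the even and odd modes would have variances $\lambda_\pm/2$ and $1/(2\lambda_\pm)$. The two-mode state would then be pure. Its restriction to one side would have symplectic eigenvalue

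$$
\frac{\lambda_++\lambda_-}{4\sqrt{\lambda_+\lambda_-}}=\nu(s),
$$

so its coherent information would be $S_{\rm osc}(\nu(s))$. It remains to approximate this situation with modes supported in the window.

*Proof of Theorem 1(ii).* Fix $s_*>0$ and take

$$
u_p(t)=\sqrt{2/W}\,\sin(s_pt)\quad(0<t<W),\qquad s_p=\frac{\pi p}{W}\le s_* .
$$

These functions are orthonormal and satisfy

$$
|\hat u_p(s)|^2\le\frac{8}{W\,(|s|-s_p)^2}.
$$

Since $a<1$, the region where $|s|$ differs from $s_p$ by more than a fixed amount contributes $O(1/W)$ to Eq. (22). The same holds for the weights $1/\lambda_\pm$. As $W\to\infty$, the four variances thus approach $\lambda_\pm(s_p)/2$ and $1/(2\lambda_\pm(s_p))$, uniformly in $p$.

The variances are continuous in the $H^1$ norm of $u$, and $u_p\in H_0^1(0,W)$. We may therefore replace the $u_p$ by an orthonormal family in $C_c^\infty(0,W)$, with arbitrarily small error.

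Gaussian entropies are continuous functions of the covariance matrix. Hence $I(\gamma_p)=S_{\rm osc}(\nu(s_p))+o(1)$ uniformly in $p$, and

$$
\frac1W\sum_pI(\gamma_p)\to\frac1\pi\int_0^{s_*}S_{\rm osc}(\nu(s))\,ds\qquad(W\to\infty).
$$

For large $s_*$ and all sufficiently large $R$, the sum exceeds $(\kappa-\varepsilon/2)\ln R$. Lemma 6 holds along every sequence with $\ell\to\infty$ and $\ell/L\to0$. This yields Eq. (5) for suitable $\ell_0$ and $\delta$. ∎

The elementary bound on $\kappa$ follows from $S_{\rm osc}(\nu)\ge\ln2\nu$, which compares the von Neumann and second Rényi entropies. With $\vartheta=\pi a/2$, the substitution $y=\tanh\pi s$ gives

$$
\frac{d}{d\vartheta}\int_0^\infty\ln2\nu(s)\,ds
=\frac1\pi\int_0^1\frac{\sin\vartheta\cos\vartheta\,dy}{\cos^2\vartheta+y^2\sin^2\vartheta}=\frac\vartheta\pi .
$$

The integral vanishes at $\vartheta=0$. Therefore $\kappa\ge\vartheta^2/(2\pi^2)=(1-\alpha)^2/32$.

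### C. Summation over length scales

*Proof of Theorem 1(i).* We may assume $\varepsilon<\kappa$. Fix $R,\ell_0,\delta$ from part (ii), applied with $\varepsilon/2$, and decrease $\delta$ so that $\delta\le1/4$. Consider all scales $\ell_j=\ell_0R^j$, $j\ge0$, with $R\ell_j\le\delta n$.

The intervals $A_{\ell_j}$ lie in $A$ and their mirror images lie in $A^c$. The reflection $j\mapsto n+1-j$ is a symmetry of the state, and it provides a second family of pairs at the other endpoint of $A$. Since $n\le L/2$ and $\delta\le1/4$, all these intervals are disjoint.

Each family contains at least $\ln(\delta n/\ell_0)/\ln R-1$ pairs, and each pair satisfies Eq. (5). Equation (20) then gives

$$
\mathcal E(A:A^c)\ge(2\kappa-\varepsilon)\big[\ln(\delta n/\ell_0)-\ln R\big],
$$

which is Eq. (4). ∎

## V. Conclusion and outlook

For $0<\alpha<1$ and regular fields, the picture of the antiferromagnetic Ising chain may be summarised as follows:

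* The long-wavelength fluctuations form a pure Gaussian state which, after rescaling, depends only on $\alpha$. In the smeared sense of Theorem 2, the $XX$ correlations decay as $r^{-(3-\alpha)/2}$ and the $YY$ correlations as $r^{-(1+\alpha)/2}$.
* The ground state violates the area law, with $c_{\rm eff}\ge6\kappa(\alpha)\ge3(1-\alpha)^2/16$.
* The same bound holds for the distillable entanglement at every finite temperature. Together with the high-temperature separability known for $\alpha>1$, this places the threshold for the thermal death of entanglement at $\alpha=1$.

The theorems also apply at small fields, where the numerical studies quoted above found an area law. A heuristic estimate suggests why the effect was missed. The asymptotic regime should begin only when $\omega_k$ exceeds the cost of a local spin flip, and for small $hm$ this requires very long wavelengths.

Several questions remain open. We have proved only a lower bound on the entanglement. We expect $6\kappa(\alpha)$ to be the exact effective central charge of non-critical ground states, but the argument does not exclude further contributions from other degrees of freedom. We neither assume nor prove a spectral gap. The ring geometry enters through reflection positivity, so the open chain needs a different proof of Lemma 2. Finally, the marginal case $\alpha=1$ is not covered, nor are possible first-order transition points in $h$.
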